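\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\WTC}{\mathfrak{W}\Theta\mathfrak{C}}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\al}[1]{[\![\,#1\,]\!]}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meas}{meas}
\begin{document}
\title[Exact bounds for weak topologies of continuity]{Carath\'eodory differential equations in weak topologies. The exact condition on the bounds for continuity of the flow}
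\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Longo, Novo and Obaya proved that a Lipschitz Carath\'eodory vector field with $L^1_{loc}$-equicontinuous $m$-bounds generates a continuous skew-product flow in the weak topology $\sigma_\Theta$ determined by those bounds. We replace their hypothesis by one integral condition which links the $m$-bounds, the $l$-bounds and an arbitrary set of moduli $\Theta$. When $\Theta$ is closed under multiples, this condition is necessary and sufficient for all fields with the given bounds to generate continuous flows, provided that weak convergence is taken uniformly over subintervals. It allows both kinds of bounds to be unbounded in $L^1_{loc}$. For $\sigma_\Theta$ itself, the exact criterion is the same condition together with equicontinuity. We also weaken the hypotheses for triangular systems, and construct weak topologies in which the flow is continuous with no assumption on the bounds.
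\end{abstract}
\maketitle

\section{Introduction}
This paper identifies the bounds on a family of Carath\'eodory vector fields under which the solutions of $\dot x=f(t,x)$ vary continuously with $f$, when convergence of the fields is tested by integrating them along curves with prescribed moduli of continuity. The starting point is the main theorem of Longo, Novo and Obaya~\cite[Theorems 3.8 and 3.9]{LNO2}. It requires the $m$-bounds, that is, the local suprema of $|f(t,\cdot)|$, to be $L^1_{loc}$-equicontinuous. It also requires the moduli $\Theta$ of the weak topology $\sigma_\Theta$ to be computed from these bounds, so that every solution is a test curve. We replace both requirements by one condition, which also involves the local Lipschitz constants, or $l$-bounds. This condition is sufficient for every $\Theta$, and necessary for every $\Theta$ that is closed under multiples.
\par\smallskip
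Continuous dependence under integral convergence grew out of the averaging principle; see Krasnosel'skii and Krein~\cite{KK}, Kurzweil and Vorel~\cite{KV} and, for later forms, Kiguradze~\cite{Ki}. Convergence along curves and its dynamical use appear in Neustadt~\cite{Ne}, Miller and Sell~\cite{MS} and Artstein~\cite{A3}. The theory in~\cite{LNO1,LNO2} has since been extended to delay equations~\cite{LNO3} and monotone systems~\cite{LNO4}. Longo, Novo, Obaya and Sanz~\cite{LNOS} have recently compactified the class, considered by Artstein~\cite{A2}, of fields with equicontinuous $m$-bounds and bounded $l$-bounds. The continuity theorems for weak topologies in this line of work rest on one of two assumptions: the test curves include the solutions, or the fields are uniformly regular in $x$. These are the two extreme cases of our condition. Artstein~\cite{A1,A4} studied which convergence is necessary on a given class of equations. We ask which bounds are necessary for a given convergence, and we know of no earlier answer. Kurzweil's theorem~\cite{Ku} is complementary, since its hypotheses concern the primitives of the fields.
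\par\smallskip
We now describe the results in the order in which they are proved. Section~\ref{sec:prel} introduces the topology $\hs_\Theta$, obtained from $\sigma_\Theta$ by asking for uniformity in the interval of integration. The two topologies coincide under the hypotheses of~\cite{LNO2}, and time translation is always continuous for $\hs_\Theta$. The set $\Theta$ can be represented by a non-decreasing sequence of subadditive moduli $\theta_k$, and we attach to each bound $m$ its \emph{lag}
\begin{equation}\label{eq:lag}
\rho_k(m)(t)=\min\Big\{\frac1k,\ \max_{0\le s\le 1/k}\Big(\int_{t-s}^t m(u)\,du-\theta_k(s)\Big)\Big\}.
\end{equation}
This measures how far a test curve may fall behind a point that moves with speed $m$. If $m^j_f$ and $l^j_f$ are the bounds of $f$ on the ball of radius $j$, the condition on a set $E$ of fields is
\begin{equation}\label{eq:H}
\lim_{k\to\infty}\ \sup_{f\in E}\int_I\min\big\{m^j_f,\ l^j_f\,\rho_k(m^j_f)\big\}\,dt=0
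\end{equation}
for every $j\in\N$ and every compact interval $I$. In the setting of~\cite{LNO2} the lag vanishes on $I$ for large $k$.
\par\smallskip
In Section~\ref{sec:flow} we show that~\eqref{eq:H} gives continuous dependence and a continuous skew-product flow on the hull. We also treat the triangular systems
\begin{equation}\label{eq:tri}
\dot x=f(t,x),\qquad \dot y=F(t,x)\,y+h(t,x).
\end{equation}
In~\cite{LNO2} both $F$ and $h$ need equicontinuous $m$-bounds. For the same $f$ and $\Theta$, and the topology $\hs_\Theta$, it suffices that the $m$-bounds of $F$ be $L^1_{loc}$-bounded, with no condition on those of $h$.
\par\smallskip
Section~\ref{sec:nec} contains the main result, Theorem~\ref{thm:main}. If $\Theta$ is closed under multiples, then, in every dimension, $\hs_\Theta$ gives continuous dependence for all the fields that obey the bounds of $E$ \emph{if and only if}~\eqref{eq:H} holds. For $\sigma_\Theta$ the exact criterion is~\eqref{eq:H} together with equicontinuity of the $m$-bounds. The same equivalences hold for the flows on the hulls. For other sets $\Theta$, our necessary condition and our sufficient condition differ by constant factors in the moduli.
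\par\smallskip
Section~\ref{sec:ex} works out the criterion for particular bounds. For instance, when the $l$-bounds are unrestricted, Lipschitz test curves suffice exactly when the $m$-bounds are uniformly integrable. Lastly, Section~\ref{sec:whole} asks whether all assumptions on the bounds can be removed. This is impossible for the topologies above. We construct weak topologies $\tau_p$, $p>1$, for which it is possible, and show that no vector topology has the corresponding properties for $p=1$.

\section{Preliminaries on topologies and bounds}\label{sec:prel}
This section fixes the notation, which is that of~\cite{LNO2} where possible, and gives the elementary properties of $\hs_\Theta$ and of the lag.

\subsection{Function spaces and weak topologies}
We write $B_r$ for the closed ball of radius $r$ about $0$ in $\R^N$, $e_1$ for the first coordinate vector, and $|J|$ for the length of an interval. For a Borel function $G\colon\R\times\R^N\to\R^M$ and $j\in\N=\{1,2,\dots\}$, let $l^j_G(t)$ be the Lipschitz constant of $G(t,\cdot)$ on $B_j$, and put
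\[
m^j_G(t)=\sup_{x\in B_j}|G(t,x)|,\qquad
\omega^j_G(t,r)=\sup_{x,y\in B_j,\ |x-y|\le r}|G(t,x)-G(t,y)|.
\]
By the projection theorem these functions are Lebesgue measurable in $t$, also when $r$ depends continuously on $t$. We always assume that $m^j_G\in L^1_{loc}$ for all $j$. The space $\LC$ consists of the functions with $M=N$ and $l^j_G\in L^1_{loc}$ for all $j$.

A set of functions has \emph{$L^1_{loc}$-bounded} $m$-bounds if $\sup_G\int_Im^j_G<\infty$ for all $j$ and all compact $I$, and likewise for $l$-bounds. Its $m$-bounds are \emph{$L^1_{loc}$-equicontinuous} if $\sup_G\int_Jm^j_G\to0$ as $|J|\to0$ with $J\subset I$. A single function is said to have a property of this kind when the set of its translates $G_t(s,x)=G(t+s,x)$ has it. Its \emph{hull} is the closure of that set, taken in $\LC$ when the function is a vector field $f\in\LC$. We abbreviate
\[
G[z](t)=G(t,z(t)),\qquad \al{a}_I=\sup\Big\{\Big|\int_Ja\,dt\Big| : J\subset I\text{ an interval}\Big\}.
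\]

A \emph{suitable set of moduli} is a family $\Theta=\{\theta^I_j\}$ of continuous non-decreasing functions on $[0,\infty)$ that vanish at $0$. It is indexed by $j\in\N$ and by the compact intervals $I$ with rational endpoints, and it is non-decreasing in both indices. Let $\K^I_j$ be the compact set of curves $I\to B_j$ with modulus $\theta^I_j$. The space $\WTC(\R^M)$ consists of the functions $G$ for which $z\mapsto\int_IG[z]$ is continuous on each $\K^I_j$. It is invariant under translations~\cite[Lemma 2.14]{LNO2}, and $\LC\subset\WTC(\R^N)$. The topology $\sigma_\Theta$ is generated by the seminorms $\sup_{z\in\K^I_j}|\int_IG[z]|$. We work with the functions themselves, so our topologies are pseudometrizable; the continuity statements pass to the metric quotients.

It is convenient to use only the sets $\K_k=\K_k^{[-k,k]}$ and the moduli
\[
\theta_k(s)=\inf\Big\{\sum_{i=1}^r\theta_k^{[-k,k]}(s_i) : r\in\N,\ s_i\ge0,\ \sum_{i=1}^rs_i=s\Big\}.
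\]
These are continuous, non-decreasing and subadditive, and $\theta_k\le\theta_{k+1}$. A curve on an interval has modulus $\theta_k$ if and only if it has modulus $\theta_k^{[-k,k]}$. Curves are extended by constants whenever needed. In this way each $\K^I_j$ is contained in $\K_k$ for large $k$.

\begin{defn}
The topology $\hs_\Theta$ on $\WTC(\R^M)$ is generated by the non-decreasing sequence of seminorms
\[
\|G\|_k=\sup_{z\in\K_k}\al{G[z]}_{[-k,k]}.
\]
\end{defn}
Thus $\sigma_\Theta\le\hs_\Theta$. For fields independent of $x$, convergence in $\hs_\Theta$ is exactly locally uniform convergence of the solutions, so uniformity in the interval is a natural requirement.

\begin{defn}
We call $\Theta$ \emph{homogeneous}, or closed under multiples, if for each $k$ there is $k'$ with $2\theta_k\le\theta_{k'}$. We say that $\Theta$ \emph{governs} $E\subset\LC$ if for all $j$ and all compact $I$ there is $k$ such that $\int_Jm^j_f\le\theta_k(|J|)$ for every $f\in E$ and every interval $J\subset I$.
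\end{defn}
The sets $\{js^\beta\}$, with $0<\beta\le1$, and $\{0\}$ are homogeneous. So is $\Theta^\sharp=\{j\theta^I_j\}$ for any $\Theta$. In~\cite{LNO2}, $E$ has $L^1_{loc}$-equicontinuous $m$-bounds and the moduli are
\[
\theta^I_j(s)=\sup_{t\in I,\ f\in E}\int_t^{t+s}m^j_f(u)\,du .
\]
We denote this set by $\Theta_E$. It governs $E$.

For $f\in\LC$, let $x(\cdot,f,x_0)$ be the solution of $\dot x=f(t,x)$, $x(0)=x_0$, on its maximal interval $I_{f,x_0}$. A topology is a \emph{topology of continuity on $E\subset\LC$} if the domain of $(t,f,x_0)\mapsto x(t,f,x_0)$ is open in $\R\times E\times\R^N$ and this map is continuous.

We shall use two facts from~\cite[Lemma 2.13]{LNO2}. Let $J\subset[-k,k]$ have rational endpoints. If $G_n\to G$ in $\sigma_\Theta$, then $\int_J(G_n-G)[z]\to0$ uniformly in $z\in\K_k$. If $G\in\WTC(\R^M)$, then $\int_JG[z]$ is continuous in $z\in\K_k$. Since $m^k_G$ is integrable, the second fact gives
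\begin{equation}\label{eq:W}
\al{G[z_n]-G[z]}_{[-k,k]}\to0\qquad\text{whenever }z_n\to z\text{ in }\K_k .
\end{equation}

\begin{prop}\label{prop:base}
Let $\Theta$ be any suitable set of moduli.
\begin{itemize}
\item[(i)] The map $(t,G)\mapsto G_t$ is a continuous flow on $(\WTC(\R^M),\hs_\Theta)$.
\item[(ii)] If $E\subset\WTC(\R^M)$ has $L^1_{loc}$-equicontinuous $m$-bounds, then its closures for $\sigma_\Theta$ and $\hs_\Theta$ are equal, and the two topologies agree on this closure.
\end{itemize}
\end{prop}
\begin{proof}
(i) We have $\|G_t\|_k\le\|G\|_{k'}$ when $|t|\le k'-k$. It is therefore enough to show that $\|G_t-G\|_k\to0$ as $t\to0$ for each fixed $G$. For $z\in\K_k$ and $|t|\le1$,
\[
\int_a^bG_t[z]=\int_{a+t}^{b+t}G[z(\cdot-t)].
\]
The curves $z$ and $z(\cdot-t)$ lie in $\K_{k+1}$, at distance at most $\theta_k(|t|)$. The continuity in~\eqref{eq:W} is uniform because $\K_{k+1}$ is compact. The change of endpoints is controlled by the absolute continuity of $\int m^{k+1}_G$.

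(ii) Fix $k$. Let $\gamma(\delta)$ be the supremum of $\int_Jm^k_G$ over $G\in E$ and $J\subset[-k,k]$ with $|J|\le\delta$. The bound $|\int_JG[z]|\le\gamma(|J|)$, $z\in\K_k$, passes to the $\sigma_\Theta$-closure of $E$, first for $J$ with rational endpoints and then for all $J$. Suppose that $G_n\to G$ for $\sigma_\Theta$ in this closure. Moving the endpoints of $J$ to a grid of step $1/r$ gives $\limsup_n\|G_n-G\|_k\le4\gamma(1/r)$ for all $r\in\N$. Both assertions follow.
\end{proof}

\subsection{First properties of the lag}
For $0\le m\in L^1_{loc}$, the lag~\eqref{eq:lag} is continuous and non-negative. It is non-decreasing in $m$ and non-increasing in $k$.

\begin{defn}
A set $E\subset\LC$ has \emph{negligible lag}, with respect to $\Theta$, if~\eqref{eq:H} holds for every $j\in\N$ and every compact interval $I$.
\end{defn}
This is the case if $\Theta$ governs $E$, because the lag then vanishes on $I$ for large $k$. It is also the case, for every $\Theta$, if $E$ has $L^1_{loc}$-bounded $l$-bounds, because $\rho_k\le1/k$.

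The next lemma follows a curve along its own path with a slower clock. The clock is McShane's infimal convolution~\cite{Mc}, and the lag is a localized form of the backlog of a greedy shaper in network calculus~\cite{LT}.

\begin{lem}\label{lem:shadow}
Let $P$ be a compact interval with $|P|\le1/k$. Let $x\colon P\to\R^N$ be absolutely continuous, with $|\dot x|\le m$ and $\diam x(P)\le1/k$. Then there is a curve $z\colon P\to x(P)$ with modulus $\theta_k$ such that $|z-x|\le\rho_k(m)$ on $P$.
\end{lem}
\begin{proof}
Let $P=[a,b]$ and $M(t)=\int_a^tm$. Then $x=\Gamma\circ M$ for a $1$-Lipschitz map $\Gamma\colon[0,M(b)]\to x(P)$. Put
\[
u(t)=\min_{s\in P}\big(M(s)+\theta_k(|t-s|)\big),\qquad z=\Gamma\circ u .
\]
We have $0\le u\le M$, and $u$ has modulus $\theta_k$ by subadditivity. Hence so does $z$. Moreover $|z-x|\le1/k$, and
\[
|z(t)-x(t)|\le M(t)-u(t)=\max_{a\le s\le t}\Big(\int_s^tm-\theta_k(t-s)\Big).\qedhere
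\]
\end{proof}

\begin{lem}\label{lem:min}
If $E$ has negligible lag, then $\sup_{f\in E}\int_I\min\{m^j_f,l^j_f\}<\infty$ for all $j$ and all compact $I$.
\end{lem}
\begin{proof}
Choose $k$ for which the supremum in~\eqref{eq:H} is at most $1$. Write $m=m^j_f$, $l=l^j_f$ and $\rho=\rho_k(m)$. The integral of $\min\{m,l\}$ over $I\cap\{\rho=1/k\}$ is at most $k$. If $J$ is an interval with left endpoint $a$ and $|J|\le1/k$, then
\begin{equation}\label{eq:slow}
\int_a^tm\le\theta_k(|J|)+\rho(t)\qquad\text{for all }t\in J\text{ with }\rho(t)<1/k .
\end{equation}
So the integral of $m$ over $J\cap\{\rho<1/k\}$ is at most $\theta_k(1/k)+1/k$. It remains to cover $I$ by at most $k|I|+1$ such intervals.
\end{proof}

\section{Continuous dependence and skew-product flows}\label{sec:flow}
In this section we prove that negligible lag is sufficient. We begin with a single equation, continue with triangular systems, and then pass to the hulls.

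\begin{thm}\label{thm:suff}
Let $\Theta$ be any suitable set of moduli and let $E\subset\LC$ have negligible lag. Suppose that $f_n\in E$, that $f_n\to f$ in $(\LC,\hs_\Theta)$, and that $x_{0,n}\to x_0$. Then every compact interval $I\subset I_{f,x_0}$ lies in $I_{f_n,x_{0,n}}$ for large $n$, and $x(\cdot,f_n,x_{0,n})\to x(\cdot,f,x_0)$ uniformly on $I$.
\end{thm}
\begin{proof}
We may assume that $0\in I$. Put $x=x(\cdot,f,x_0)$, and choose $j$ larger than $1+\max_I|x|$ and than $\sup_n|x_{0,n}|$. Write $m_n=m^j_{f_n}$ and $l_n=l^j_{f_n}$. Let $I_n$ be the largest subinterval of $I$ containing $0$ on which $x(\cdot,f_n,x_{0,n})$ exists and stays in $B_j$. It is compact. Let $x_n$ be this solution on $I_n$, extended by constants to $I$. Then $|\dot x_n|\le m_n$.

On $I_n$ we have
\[
x_n(t)=x_{0,n}+\int_0^tf_n(s,0)\,ds+\int_0^t\big(f_n(s,x_n(s))-f_n(s,0)\big)\,ds .
\]
The first integrals converge uniformly on $I$, so they are equicontinuous. The second integrand is bounded by $2j\min\{m_n,l_n\}$, so the second integrals have uniformly bounded variation by Lemma~\ref{lem:min}. Consequently, for each $k$ there is a number $r_k$, independent of $n$, such that $I$ splits into at most $r_k$ intervals $P$ with $|P|\le1/k$ and $\diam x_n(P)\le1/k$.

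Take $k\ge j$ with $I\subset[-k,k]$, and apply Lemma~\ref{lem:shadow} on each $P$. We obtain $z_n\colon I\to B_j$, made of at most $r_k$ arcs of curves of $\K_k$, with $|z_n-x_n|\le\rho_k(m_n)\le1/k$. Replacing $x_n$ by $z_n$ yields
\[
\al{(f_n-f)[x_n]}_I\le2\int_I\min\{m_n,l_n\rho_k(m_n)\}+r_k\|f_n-f\|_k+\frac1k\int_Il^j_f .
\]
Let $n\to\infty$ and then $k\to\infty$. By~\eqref{eq:H}, the left-hand side tends to $0$. Since $\dot x_n-\dot x=(f_n-f)[x_n]+f[x_n]-f[x]$ on $I_n$, Gronwall's inequality gives
\[
\max_{I_n}|x_n-x|\le\big(|x_{0,n}-x_0|+\al{(f_n-f)[x_n]}_I\big)\exp\int_Il^j_f\longrightarrow0 .
\]
For large $n$ the curve $x_n$ thus stays in the interior of $B_j$, which forces $I_n=I$.
\end{proof}

\begin{defn}\label{def:adm}
A set $\mathcal E\subset\LC\times\WTC(\R^{N\times N})\times\WTC(\R^N)$ of triples $(f,F,h)$ is \emph{admissible} if the functions $F$ have $L^1_{loc}$-bounded $m$-bounds and one of the following holds:
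\begin{itemize}
\item[(a)] $\Theta$ governs the set of the functions $f$;
\item[(b)] $\Theta$ is homogeneous, some $\theta_k$ is not identically zero, the set of the functions $f$ has negligible lag, and for all $j$ and all compact $I$,
\[
\ep_k:=\sup_{(f,F,h)\in\mathcal E}\int_I\omega^j_{(F,h)}\big(t,\rho_k(m^j_f)(t)\big)\,dt\longrightarrow0\quad\text{as }k\to\infty .
\]
\end{itemize}
\end{defn}

\begin{thm}\label{thm:tri}
Let $\mathcal E$ be admissible. Suppose that $(f_n,F_n,h_n)\in\mathcal E$ converges for $\hs_\Theta$ to $(f,F,h)\in\LC\times\WTC(\R^{N\times N})\times\WTC(\R^N)$, and that $(x_{0,n},y_{0,n})\to(x_0,y_0)$. Then the corresponding solutions $(x_n,y_n)$ of~\eqref{eq:tri} converge to the solution $(x,y)$ of the limit problem, uniformly on each compact interval $I\subset I_{f,x_0}$.
\end{thm}
\begin{proof}
Assume that $0\in I$. By Theorem~\ref{thm:suff}, $x_n\to x$ uniformly on $I$. After discarding finitely many terms, all these curves lie in one ball $B_j$. Put $G_n=(F_n,h_n)$ and $G=(F,h)$. We claim that
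\begin{equation}\label{eq:claim}
L:=\limsup_{n\to\infty}\,\al{G_n[x_n]-G[x]}_I=0 .
\end{equation}
In case (a) the curves $x_n$ and $x$ lie in one set $\K_k$, and the claim follows from $\|G_n-G\|_k\to0$ and~\eqref{eq:W}.

Consider case (b). Fix $k\ge j$ with $I\subset[-k,k]$, and divide $I$ into equal intervals $P$ of length $\delta$. For small $\delta$, Lemma~\ref{lem:shadow} applies to every $x_n$ on every $P$ and gives curves $z_n$. Take a subsequence that realizes $L$ and along which $z_n$ converges uniformly on each $P$. The limit $z^\delta$ has modulus $\theta_k$ on each $P$, and $z^\delta(P)\subset x(P)$. Comparing successively $G_n[x_n]$, $G_n[z_n]$, $G[z_n]$ and $G[z^\delta]$, we get
\[
L\le\ep_k+\al{G[z^\delta]-G[x]}_I .
\]
It remains to show that the last term tends to $0$ with $\delta$, for fixed $k$.

We use a Lipschitz truncation, as in Acerbi and Fusco~\cite{AF}. For $\lambda\ge1$ consider the closed set
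\[
S=\{t\in I : |x(s)-x(t)|\le\lambda|s-t|\text{ for all }s\in I\}.
\]
Since $x$ is bounded and differentiable almost everywhere, $\meas(I\setminus S)\to0$ as $\lambda\to\infty$. Remove from $S$ the final closed segment of length $\delta/\lambda$ of each $P$, and call the result $S_\delta$. On $S_\delta$ the function $z^\delta-x$ is bounded by $\lambda\delta$. It has modulus $\theta_k(s)+2\lambda^2s$ there, because points of $S_\delta$ in different intervals $P$ are at least $\delta/\lambda$ apart. Extend each of its components to $I$ with the same modulus and bound~\cite{Mc}, and call the extension $d^\delta$. Let $\widetilde x\colon I\to B_j$ be the $\lambda$-Lipschitz extension of $x|_S$ by linear interpolation and constants.

A nonzero subadditive modulus is bounded below on $[0,|I|]$ by a positive multiple of $s$. By homogeneity, $\widetilde x$ and the curves $\widetilde x+d^\delta$ therefore lie in one set $\K_{k'}$, for all small $\delta$. By~\eqref{eq:W}, $\al{G[\widetilde x+d^\delta]-G[\widetilde x]}_I\to0$. On $S_\delta$ we have $\widetilde x+d^\delta=z^\delta$ and $\widetilde x=x$. Hence
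\[
\limsup_{\delta\to0}\,\al{G[z^\delta]-G[x]}_I\le4\sup_Z\int_Zm^{j+1}_G ,
\]
where $Z$ ranges over the subsets of $I$ of measure at most $\meas(I\setminus S)+|I|/\lambda$. Letting $\lambda\to\infty$, and then $k\to\infty$, proves~\eqref{eq:claim}.

The last step is the classical argument for linear systems (see Opial~\cite{Op} and Reid~\cite{Re}). With $a_n=F_n[x_n]$ and $a=F[x]$,
\[
y_n(t)-y(t)=y_{0,n}-y_0+\int_0^ta_n(y_n-y)+\int_0^t(a_n-a)\,y+\int_0^t\big(h_n[x_n]-h[x]\big).
\]
The last two integrals tend to $0$ uniformly by~\eqref{eq:claim}, after an integration by parts in the first of them. Since $\sup_n\int_I|a_n|<\infty$, Gronwall's inequality completes the proof.
\end{proof}

\begin{thm}\label{thm:flow}
Let $\Theta$ be any suitable set of moduli.
\begin{itemize}
\item[(i)] If $f\in\LC$ has negligible lag, then $\Pi(t,g,x_0)=(g_t,x(t,g,x_0))$ is a continuous local skew-product flow, with open domain, on $\Hull_{\hs_\Theta}(f)\times\R^N$.
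\item[(ii)] Suppose that the translates of $(f,F,h)$ form an admissible set, and let $\mathbb H$ be its $\hs_\Theta$-closure in $\LC\times\WTC(\R^{N\times N})\times\WTC(\R^N)$. Then translation and the solutions of~\eqref{eq:tri} define a continuous local skew-product flow, with open domain, on $\mathbb H\times\R^N\times\R^N$.
\end{itemize}
If the functions involved have $L^1_{loc}$-equicontinuous $m$-bounds, $\hs_\Theta$ may be replaced by $\sigma_\Theta$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:base} gives the continuity of the base flow and the last assertion. For (i) we must extend the conclusion of Theorem~\ref{thm:suff} from the set $E$ of translates of $f$ to sequences $g_n\to g$ in its closure. Suppose that this conclusion fails for some $x_{0,n}\to x_0$ and some compact interval $I\subset I_{g,x_0}$ containing $0$. A solution that ceases to exist becomes unbounded. So there are $\ep>0$, a subsequence, and times $s_n\in I\cap I_{g_n,x_{0,n}}$ with
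\[
|x(s_n,g_n,x_{0,n})-x(s_n,g,x_0)|>\ep .
\]
Apply Theorem~\ref{thm:suff} to a sequence in $E$ that tends to $g_n$. It gives $f_n\in E$, at distance less than $1/n$ from $g_n$, which satisfies the same inequality. Then $f_n\to g$, contrary to Theorem~\ref{thm:suff}. The same argument with Theorem~\ref{thm:tri} proves (ii).
\end{proof}

\begin{rmk}
The choice $\Theta=\Theta_E$, with equicontinuous $m$-bounds for $F$ and $h$, gives~\cite[Theorems 3.8 and 3.9]{LNO2}. When $F$ is the Jacobian of a field $f$ that is $C^1$ in $x$, the requirement on $F$ says that $f$ has $L^1_{loc}$-bounded $l$-bounds. Thus the linearized flow is continuous for every such field in the class considered in~\cite{A2,LNOS}. The attractor theorems of~\cite[Subsection 5.2]{LNO2} are stated for any topology that makes $\Pi$ continuous, so they can be used with Theorem~\ref{thm:flow}.
\end{rmk}

\section{Necessity of the conditions}\label{sec:nec}
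This section proves the converse of the preceding results. For $f,g\in\LC$, write $g\preceq f$ if $m^j_g\le m^j_f$ and $l^j_g\le l^j_f$ almost everywhere, for all $j$. Put
\[
E^\downarrow=\{g\in\LC : g\preceq f\text{ for some }f\in E\}.
\]
Any continuity theorem whose hypotheses are upper estimates on the bounds applies to $E^\downarrow$ as soon as it applies to $E$. In particular, negligible lag and equicontinuity pass from $E$ to $E^\downarrow$.

\begin{thm}\label{thm:main}
Let $\Theta$ be homogeneous, $N\ge1$, $E\subset\LC$ and $f\in\LC$.
\begin{itemize}
\item[(i)] $\hs_\Theta$ is a topology of continuity on $E^\downarrow$ if and only if $E$ has negligible lag.
\item[(ii)] $\Pi$ is a continuous local flow on $\Hull_{\hs_\Theta}(g)\times\R^N$ for every $g\preceq f$ if and only if $f$ has negligible lag.
\item[(iii)] Both equivalences hold for $\sigma_\Theta$ if ``negligible lag'' is replaced by ``negligible lag and $L^1_{loc}$-equicontinuous $m$-bounds''.
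\end{itemize}
\end{thm}

The proof uses the fact that rapidly alternating fields can produce a drift along their commutator; see Kurzweil~\cite{Ku} and Kurzweil and Jarn\'{\i}k~\cite{KJ}. We have to fit such fields under arbitrary bounds that violate~\eqref{eq:H}.

Given $j$, set $\bar x_0=(j-\frac12)e_1$, and let $U\subset B_j\setminus B_{j-1}$ be the open ball of radius $\frac12$ about $\bar x_0$. We have $g\preceq f$ if, for almost every $t$, the function $g(t,\cdot)$ is of one of the following two kinds:
\begin{itemize}
\item it is supported in $U$, bounded by $m^j_f(t)$ and $l^j_f(t)$-Lipschitz;
\item it is constant, with norm at most $|f(t,0)|$.
\end{itemize}
We say that $g$ has \emph{drift at least $c$} if $\dot x=g(t,x)$ has a solution $\R\to B_j$ whose range has diameter at least $c$. We shall use the cutoff $\phi(\xi)=\min\{1,\max\{0,2-|\xi|\}\}$ and the inequality
\begin{equation}\label{eq:origin}
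m^j_f(t)\le|f(t,0)|+j\min\{m^j_f(t),l^j_f(t)\}.
\end{equation}
All densities below are taken to be Borel functions.

\begin{lem}\label{lem:comm}
For each $C\ge1$ there is $\kappa(C)>0$ with the following property. Let $f\in\LC$, let $J_1,\dots,J_r\subset[-n,n]$ be non-overlapping intervals, and let $\nu\ge0$ satisfy
\[
w_i:=\int_{J_i}\nu>0,\qquad\sum_iw_i\le\frac18,\qquad\nu\le\min\{m^j_f,\,Cw_i\,l^j_f\}\ \text{ on }J_i .
\]
Then there is $g\preceq f$, vanishing for $t\notin\bigcup J_i$, with drift at least $\kappa(C)\sum_iw_i$ and
\[
\|g\|_n\le\sum_i\theta_n(|J_i|)+2\max_iw_i .
\]
\end{lem}
\begin{proof}
Order the intervals from left to right. Put $b=1/(8C)$, $\kappa=b(1-e^{-b})$ and $\bar x_i=\bar x_{i-1}+\kappa w_ie_1$. The functions $\phi$ and $\psi(\xi)=\xi_1\phi(\xi)$ are bounded by $1$ and $2$-Lipschitz. Split $J_i$ into four consecutive intervals on which $\nu$ has equal integrals. On these intervals let $\Phi$ be $\phi$, $\psi$, $-\phi$ and $-\psi$ respectively, and define
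\[
g(t,x)=\frac{\nu(t)}{2C}\,\Phi\Big(\frac{x-\bar x_{i-1}}{w_i}\Big)e_1 .
\]
This function is supported in $U$, is bounded by $\nu(t)$, and has Lipschitz constant at most $\nu(t)/(Cw_i)$. Hence $g\preceq f$.

Write the solution that enters $J_i$ at $\bar x_{i-1}$ as $\bar x_{i-1}+w_i\,\zeta(t)e_1$. Then $\zeta$ stays in $[0,1]$, and its values at the ends of the four intervals are $b$, $be^b$, $b(e^b-1)$ and $\kappa$. The solution thus leaves $J_i$ at $\bar x_i$, which gives the drift.

For each fixed $x$ we have $\int_{J_i}g(t,x)\,dt=0$. The Lipschitz bound therefore gives $|\int_{J_i}g[z]|\le\theta_n(|J_i|)$ for $z\in\K_n$. An arbitrary interval cuts at most two of the $J_i$, and each of these contributes at most $w_i$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $\Theta$ be homogeneous and suppose that $E$ does not have negligible lag. Then there are $j$, $c>0$, a compact interval $I'$ and a sequence $g_n\to0$ in $(E^\downarrow,\hs_\Theta)$ such that each $g_n$ vanishes for $t\notin I'$ and has drift at least $c$.
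\end{prop}
\begin{proof}
The supremum in~\eqref{eq:H} is non-increasing in $k$. So there are $j$, $I$, $\ep\in(0,\frac18]$ and $f_k\in E$ such that, with $m_k=m^j_{f_k}$ and $l_k=l^j_{f_k}$,
\begin{equation}\label{eq:fail}
\int_I\min\{m_k,l_k\rho_k(m_k)\}\ge2\ep\qquad\text{for all }k .
\end{equation}
Let $I'=I+[-2,2]$, and fix $n$ with $I'\subset[-n,n]$. It suffices to find $g\in E^\downarrow$, vanishing for $t\notin I'$, with $\|g\|_n$ arbitrarily small and with drift bounded below independently of $n$ and of this smallness.

\smallskip
\emph{Step 1: concentration on one short interval.} Define
\[
\gamma(\delta)=\sup\Big\{\int_J\min\{m^j_f,\delta\,l^j_f\} : f\in E,\ J\subset I',\ |J|\le\delta\Big\}.
\]
Suppose that $\gamma(\delta)>c_1$ for all $\delta>0$, where $0<c_1\le\frac18$. Given $r\in\N$ and $\delta\le c_1/r$, choose $f\in E$, $J\subset I'$ with $|J|\le\delta$, and $0\le\nu\le\min\{m^j_f,\delta l^j_f\}$ with $\int_J\nu=c_1$. Split $J$ into $r$ intervals on which $\nu$ has equal integrals. Lemma~\ref{lem:comm}, with $C=1$, gives drift at least $\kappa(1)c_1$ and
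\[
\|g\|_n\le r\,\theta_n(\delta)+2c_1/r .
\]
Taking $r$ large and then $\delta$ small settles this case.

From now on we assume that $\gamma(\delta)\to0$ as $\delta\to0$. Covering $I'$ by intervals of one small length, we get
\begin{equation}\label{eq:minbd}
\sup_k\int_{I'}\min\{m_k,l_k\}<\infty .
\end{equation}

\emph{Step 2: decomposition into intervals.} Fix $k$ and consider the windows $W_i=(\frac{i-1}k,\frac{i+1}k)$, $i\in\mathbb Z$. For one of the two parities of $i$, the open right halves of the windows carry at least half of the integral in~\eqref{eq:fail}. Keep only the windows of that parity; they are disjoint. Choose a density
\[
0\le\nu_k\le\min\{m_k,l_k\rho_k(m_k)\},\qquad\int\nu_k=\ep,
\]
which vanishes outside $I$ and outside those right halves. Write $\nu_k(J)=\int_J\nu_k$.

Call an open interval $J$ \emph{fast} if it lies in a retained window and $\int_Jm_k>\theta_k(|J|)$. Let $\mathcal J_k$ be the family of components of the union of all fast intervals. We claim that this union contains $\{\nu_k>0\}$, and that each $J\in\mathcal J_k$ satisfies
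\begin{equation}\label{eq:comp}
\nu_k\le l_k\int_Jm_k\ \text{ on }J,\qquad\theta_k(|J|)\le2\int_Jm_k,\qquad\nu_k(J)\le\gamma(2/k).
\end{equation}
Indeed, if $\nu_k(t)>0$, there is $s\in(0,1/k]$ such that
\[
0<\rho_k(m_k)(t)\le\int_{t-s}^tm_k-\theta_k(s).
\]
Then $(t-s,t+\eta)$ is fast for small $\eta>0$. This proves the inclusion and the first inequality. Next, a compact subinterval of $J$ has a finite cover by fast intervals contained in $J$. In a minimal such cover no point belongs to more than two intervals. The second inequality follows from the subadditivity and continuity of $\theta_k$. The third holds because $|J|\le2/k$, $\rho_k\le1/k$, and $J\subset I'$ whenever $\nu_k(J)>0$.

For $C\ge1$, let $v_k(C)$ be the sum of the numbers $\nu_k(J)$ over those $J\in\mathcal J_k$ for which $\int_Jm_k\le C\nu_k(J)$.

\smallskip
\emph{Step 3: the case $\limsup_kv_k(C)>0$ for some $C$.} There is $c_2>0$ such that, for infinitely many $k$, we can choose $J_1,\dots,J_r\in\mathcal J_k$ with
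\[
w_i=\nu_k(J_i)>0,\qquad\int_{J_i}m_k\le Cw_i,\qquad c_2\le\sum_iw_i\le\ep .
\]
By~\eqref{eq:comp}, Lemma~\ref{lem:comm} applies to $f_k$ and $\nu_k$, and $\sum_i\theta_k(|J_i|)\le2C\ep$. Given $\lambda>0$, homogeneity gives $\lambda\theta_n\le\theta_k$ for all large $k$. We obtain drift at least $\kappa(C)c_2$ and
\[
\|g\|_n\le2C\ep/\lambda+2\gamma(2/k),
\]
which is arbitrarily small.

\smallskip
\emph{Step 4: the case $v_k(C)\to0$ for every $C$.} An interval $P\subset I$ cuts at most two members of $\mathcal J_k$. Therefore
\[
\int_Pm_k\ge C\big(\nu_k(P)-v_k(C)-2\gamma(2/k)\big).
\]
Since $C$ is arbitrary, \eqref{eq:origin} and~\eqref{eq:minbd} show that, for each fixed $w>0$,
\begin{equation}\label{eq:large}
\inf\Big\{\int_P|f_k(t,0)|\,dt : P\subset I\text{ an interval},\ \nu_k(P)\ge w\Big\}\longrightarrow\infty .
\end{equation}
Let $0<a\le\frac18$. Choose $r$ so large that $w:=\ep/(8r)\le a$ and $\theta_n(|I|/r)\le a^2$. Then choose $k\ge1/a$ for which the infimum in~\eqref{eq:large} is at least $2a$.

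Divide $I$ into $2r$ intervals of $\nu_k$-mass $4w$. At least $r$ of them have length at most $|I|/r$. Call $r$ such intervals $J_1,\dots,J_r$, from left to right, and split each into four consecutive intervals of $\nu_k$-mass $w$. Choose $0\le\mu(t)\le|f_k(t,0)|$ with integral $2a$ on each of these smaller intervals. Put $\bar x_i=\bar x_0+iwe_1$, and define $g(t,x)$ on the four parts of $J_i$ as
\[
\nu_k(t)\,\phi\Big(\frac{x-\bar x_{i-1}}a\Big)e_1,\qquad\mu(t)e_1,\qquad-\nu_k(t)\,\phi\Big(\frac{x-\bar x_{i-1}}a\Big)e_1,\qquad-\mu(t)e_1 .
\]
Set $g=0$ at all other times. The cutoffs are supported in $U$, and $\nu_k/a\le l_k/(ka)\le l_k$. So $g\preceq f_k$.

A solution that enters $J_i$ at $\bar x_{i-1}$ advances by $w$ in the first part and by $2a$ in the second. It rests during the third part, because the cutoff vanishes at its position, and it moves back by $2a$ in the fourth. It thus leaves at $\bar x_i$, and the drift is at least $rw=\ep/8$.

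Let $z\in\K_n$. In $\int_{J_i}g[z]$ the second and fourth parts cancel. The first and third together have norm at most $w\,\theta_n(|J_i|)/a\le wa$. The integral over any subinterval of $J_i$ has norm at most $2w+4a\le6a$. Hence $\|g\|_n\le rwa+12a\le13a$, and $a$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:equi}
If the $m$-bounds of $E$ are not $L^1_{loc}$-equicontinuous, then the conclusion of Proposition~{\rm\ref{prop:nec}} holds with $\sigma_\Theta$ in place of $\hs_\Theta$, for every $\Theta$.
\end{prop}
\begin{proof}
There are $j$, $f_n\in E$ and intervals $J_n$ shrinking to a point $t_0$ such that $\inf_n\int_{J_n}m^j_{f_n}>0$. After splitting $J_n$ if necessary, $t_0$ is not interior to $J_n$. By~\eqref{eq:origin} there is $c\in(0,\frac18]$ such that, along a subsequence, one of the functions $|f_n(\cdot,0)|$ and $\min\{m^j_{f_n},l^j_{f_n}/8\}$ has integral at least $2c$ over $J_n$. Let $\nu_n$ be a multiple of that function with integral $2c$ over $J_n$. Take $\chi=1$ in the first case and $\chi(x)=\phi(8(x-\bar x_0))$ in the second.

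Split $J_n$ into two intervals of $\nu_n$-mass $c$. Let $g_n$ be $\nu_n(t)\chi(x)e_1$ on the first, its negative on the second, and $0$ elsewhere. Then $g_n\preceq f_n$, and a solution goes from $\bar x_0$ to $\bar x_0+ce_1$ and back. For a fixed interval $I$ with rational endpoints and large $n$, no endpoint of $I$ is interior to $J_n$. Hence $|\int_Ig_n[z]|\le8c\,\theta^I_i(|J_n|)$ for all $z\in\K^I_i$, and $g_n\to0$ in $\sigma_\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Sufficiency follows from Theorems~\ref{thm:suff} and~\ref{thm:flow} and Proposition~\ref{prop:base}(ii).

Suppose that the stated condition fails for $E$. Proposition~\ref{prop:nec} or~\ref{prop:equi} gives a sequence $g_n\in E^\downarrow$ which tends to $0\in E^\downarrow$ in the topology under consideration. It also gives points $x_{0,n}\in B_j$ and times $s_n\in I'$ with
\begin{equation}\label{eq:jump}
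|x(s_n,g_n,x_{0,n})-x_{0,n}|\ge c/2 .
\end{equation}
Along a subsequence, $s_n$ and $x_{0,n}$ converge. Since the solutions of the zero field are constant, continuity fails.

For the hulls, apply this to $E=\{f_t : t\in\R\}$, so that $g_n\preceq f_{t_n}$. If a subsequence of $(t_n)$ were bounded, the corresponding $g_n$ would have bounded $l$-bounds and equicontinuous $m$-bounds, and~\eqref{eq:jump} would contradict sufficiency. We may therefore assume that $|t_{n+1}|\ge|t_n|+|I'|+n$. The terms of
\[
g(t,x)=\sum_ng_n(t-t_n,x)
\]
have disjoint supports in time, so $g\preceq f$. On each compact time interval, $g_{t_n}=g_n$ for large $n$. Thus $g_{t_n}\to0$, the zero field belongs to the hull of $g$, and~\eqref{eq:jump} shows that $\Pi$ is discontinuous on that hull.
\end{proof}

\begin{rmk}\label{rmk:general}
Let $\Theta$ be arbitrary. For $\hs_\Theta$ to be a topology of continuity on $E^\downarrow$, negligible lag with respect to $\Theta$ is sufficient. Negligible lag with respect to $\Theta^\sharp$ is necessary, because $\hs_\Theta\le\hs_{\Theta^\sharp}$. We do not obtain an exact criterion when $\Theta$ is not homogeneous. The constant factors do matter. For $N=1$ and $\theta^I_j(s)=s$, the fields $g_n=2\max\{0,1-n|x-2t|\}$ are governed by $\Theta^\sharp$ and satisfy $\|g_n\|_k\le4/n$, but $x(t,g_n,0)=2t$.
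\end{rmk}

\begin{rmk}
For $N\ge2$, the hypothesis on the $m$-bounds of $F$ in Definition~\ref{def:adm} is also necessary. The standard oscillating example fits under any functions $m_n\ge0$ with $R_n=\int_0^Tm_n\to\infty$; negative times are symmetric. Put $\varphi_n(t)=R_n\int_0^tm_n$, $h_n=0$, and
\[
F_n(t)\,y=m_n(t)\,y_1\big(\cos\varphi_n(t)\,e_1+\sin\varphi_n(t)\,e_2\big).
\]
Then $|F_n|=m_n$ and $\|F_n\|_k\le2/R_n$. However, the solution with $y(0)=e_1$ has
\[
y_2(T)=\frac1{R_n}\int_0^{R_n^2}e^{(\sin u)/R_n}\sin u\,du\longrightarrow\frac12 .
\]
So in case (a), which is the setting of~\cite{LNO2}, Theorem~\ref{thm:tri} gives the exact condition on the $m$-bounds of $F$ and $h$. We make no such claim in case (b).
\end{rmk}

\section{Particular classes of bounds and examples}\label{sec:ex}
We first specialize the criterion to classes in which only one kind of bound is prescribed, and then give examples in which the two kinds interact. Let $E^m$ be the set of all $g\in\LC$ for which some $f\in E$ satisfies $m^j_g\le m^j_f$ for every $j$. Define $E^l$ in the same way with the $l$-bounds.

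\begin{cor}\label{cor:m}
Let $\Theta$ be homogeneous. Then $\sigma_\Theta$ is a topology of continuity on $E^m$ if and only if, for all $j$, all compact $I$ and all $\ep>0$, there are $k$ and $\delta>0$ such that
\begin{equation}\label{eq:ac}
\sum_i\theta_k(|J_i|)<\delta\quad\Longrightarrow\quad\sup_{f\in E}\sum_i\int_{J_i}m^j_f\le\ep
\end{equation}
for all finite families of disjoint intervals $J_i\subset I$. In particular, the Lipschitz moduli $\theta^I_j(s)=js$ give a topology of continuity on $E^m$ if and only if the $m$-bounds of $E$ are uniformly integrable on compact intervals.
\end{cor}
\begin{proof}
Assume continuity. Since $(E^m)^\downarrow=E^m$, this set has negligible lag. For $f\in E$ and small $a$ it contains $m^j_f(t)\,\phi((x-\bar x_0)/a)\,e_1$, whose bounds on $B_j$ are $m^j_f$ and $m^j_f/a$. Letting $a\to0$, we find $k$ such that, for all $f\in E$, the integral of $m^j_f$ over $I\cap\{\rho_k(m^j_f)>0\}$ is at most $\ep/2$. By~\eqref{eq:slow}, its integral over $J\cap\{\rho_k(m^j_f)=0\}$ is at most $(k|I|+1)\theta_k(|J|)$ for every interval $J\subset I$. This gives~\eqref{eq:ac}.

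Conversely, \eqref{eq:ac} for a single interval gives equicontinuity. Hence $\int_{I'}m^j_f\le C$ on $E$ for some $C>0$, where $I'=I+[-1,1]$. Take $k$ and $\delta$ for $j$, $I'$ and $\ep$, and take $k'$ with $\theta_{k'}\ge(3C/\delta)\theta_k$. Let $f\in E$. As in Step 2 above, a compact subset of $I\cap\{\rho_{k'}(m^j_f)>0\}$ has a finite cover, with overlap at most two, by intervals $J\subset I'$ such that $\int_Jm^j_f>\theta_{k'}(|J|)$. The components $J_i$ of their union satisfy $\sum_i\theta_k(|J_i|)\le2\delta/3$. So the integral of $m^j_f$ over $I\cap\{\rho_{k'}(m^j_f)>0\}$ is at most $\ep$. By monotonicity of the lag, $E^m$ has negligible lag, and Theorem~\ref{thm:main}(iii) applies.
\end{proof}

The sufficiency in the next statement is essentially classical; compare~\cite{A2,Ki}.

\begin{cor}\label{cor:l}
For any $\Theta$, the topology $\hs_\Theta$ is a topology of continuity on $E^l$ if and only if $E$ has $L^1_{loc}$-bounded $l$-bounds.
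\end{cor}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:suff}. Conversely, $E^l$ has negligible lag with respect to $\Theta^\sharp$, by Remark~\ref{rmk:general}. For $f\in E$, the field $g=f+(m^j_f+l^j_f)e_1$ belongs to $E^l$ and satisfies $m^j_g\ge l^j_g=l^j_f$. Now apply Lemma~\ref{lem:min}.
\end{proof}

In the following examples $N=1$.

\begin{exa}[A strictly weaker topology]\label{ex:L2}
Let $E$ consist of all $f\in\LC$ with $\int_t^{t+1}(m^j_f)^2\le2$ for all $t$ and $j$. The moduli $\Theta_E$ used in~\cite{LNO2} equal $\sqrt{2s}$ for $s\le1$. By Corollary~\ref{cor:m}, Lipschitz test curves suffice. The resulting topology on $E$ is weaker, since a $k$-Lipschitz curve has modulus $\sqrt{2s}$ on intervals of length $k^{-2}$.

It is strictly weaker. The fields $g_n=\sin(n^2t)\sin(nx)$ belong to $E$, and an integration by parts shows that they tend to $0$ for the Lipschitz moduli. On the other hand, $z_n=n^{-1}\sin(n^2t)$ has modulus $\sqrt{2s}$, and
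\[
\int_0^1g_n[z_n]\longrightarrow c_0:=\frac1{2\pi}\int_0^{2\pi}\sin u\,\sin(\sin u)\,du>0 .
\]
\end{exa}

\begin{exa}[Trains of pulses]
Let $a>1$, $b>0$, $0<\beta\le1$ and $\theta^I_j(s)=js^\beta$. Let $m_n$ equal $n^{a-1}$ on the intervals $[i/n,\,i/n+n^{-a}]$, $i\in\mathbb Z$, and $0$ elsewhere. Put $E=\{m_n(t)\cos(n^bx) : n\in\N\}$. Then $\sigma_\Theta$ is a topology of continuity on $E^\downarrow$ if and only if
\[
a\beta\le1\qquad\text{or}\qquad b<1 .
\]
Indeed, $\int_Jm_n\le|J|+\min\{1/n,|J|^{1/a}\}$. So the $m$-bounds are equicontinuous, and $\Theta$ governs $E$ if $a\beta\le1$. In all cases $\rho_k(m_n)\le\min\{1/k,1/n\}$. If $b<1$, the integral in~\eqref{eq:H} is therefore at most $(|I|+1)k^{b-1}$. If $a\beta>1$ and $b\ge1$, then for fixed $k$ and large $n$ the lag is at least $1/(4n)$ on the second half of each pulse. The integral over $[0,1]$ is then at least $1/8$.

In the range $a\beta>1$, $b<1$, continuity holds although $\Theta$ does not govern $E$ and the $l$-bounds are not $L^1_{loc}$-bounded.
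\end{exa}

\begin{exa}[Both bounds unbounded]
Let $\chi$ be the indicator function of $\bigcup_{i\in\mathbb Z}[2i,2i+1]$, let $\theta^I_j(s)=js$, and let
\[
f(t,x)=-x+\cos(t^3)\big(t\,\chi(t)+(1-\chi(t))\sin(tx)\big).
\]
Neither the $m$-bounds nor the $l$-bounds of $f$ are $L^1_{loc}$-bounded. Where $\chi=1$ we have $l^j_f=1$. Where $\chi=0$ we have $m^j_f\le j+1$, and for $k\ge j+1$ the lag vanishes there, except on an initial segment of length $1/k$ of each interval. The integral in~\eqref{eq:H} over any interval of length $2$ is thus at most $(j+2)/k$. So $\Pi$ is continuous on $\Hull_{\hs_\Theta}(f)\times\R$. An integration by parts shows that $f_t$ tends to the field $-x$ as $|t|\to\infty$, so this hull is compact.
\end{exa}

\section{Weak topologies on the whole space}\label{sec:whole}
By Corollary~\ref{cor:l}, no $\sigma_\Theta$ or $\hs_\Theta$ is a topology of continuity on all of $\LC$. This section obtains such a topology by measuring the test curves and the resulting integrals in the same norm.

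For $1<p<\infty$, let $V_p(z;J)=\sup(\sum_i|z(t_{i+1})-z(t_i)|^p)^{1/p}$ be the $p$-variation of $z$, the supremum being over the partitions of $J$. If $z$ is continuous and has finite $p$-variation, then $V_p(z;[s,t])^p$ is continuous in $(s,t)$ and superadditive~\cite[Chapter 5]{FV}.

\begin{defn}
Let $\mathcal V_k$ be the set of continuous curves $z\colon[-k,k]\to B_k$ with $V_p(z;[-k,k])\le k$. The topology $\tau_p$ on $\LC$ is generated by the seminorms
\[
q_k(f)=\sup_{z\in\mathcal V_k}V_p\Big(\int_0^{\,\cdot}f[z];\,[-k,k]\Big)\le\int_{-k}^km^k_f .
\]
\end{defn}

For $p\ge1$ we put $\Theta_p=\{j(\theta^I_j)^{1/p}\}$. Part (ii) below shows in which sense $\tau_p$ is weak.

\begin{thm}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] $\Pi$ is a continuous local flow on the whole of $(\LC,\tau_p)\times\R^N$.
\item[(ii)] If $\Theta$ governs $E$, then $\tau_p\le\sigma_{\Theta_p}$ on $E$.
\item[(iii)] Let $E_0=\{f\in\LC : |f|\le1\}$, which is governed by $\Theta=\{s\}$. No vector topology $\tau$ on $\LC$ with $\tau\le\sigma_{\Theta_1}$ on $E_0$ is a topology of continuity on $\LC$.
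\end{itemize}
\end{thm}
\begin{proof}
(i) We have $q_k(f_t)\le q_{k'}(f)$ when $|t|\le k'-k$. Also $q_k(f_t-f)\to0$ as $t\to0$, by continuity of translations in $L^1_{loc}(\R,C(B_k,\R^N))$. So the base flow is continuous.

Let $f_n\to f$ in $\tau_p$, $x_{0,n}\to x_0$ and $[0,T]\subset I_{f,x_0}$; negative times are symmetric. Write $x_n$ and $x$ for the solutions. Choose $j$ as in the proof of Theorem~\ref{thm:suff}, and $k>\max\{j,\,T,\,1+\int_0^Tm^j_f\}$. Let $T_n$ be the first time $t$ at which $|x_n(t)|=j$, or $V_p(x_n;[0,t])=k$, or $t=T$. The restriction of $x_n$ to $[0,T_n]$, extended by constants, belongs to $\mathcal V_k$. Hence
\[
V_p(x_n;[0,T_n])\le\int_0^Tm^j_f+q_k(f_n-f),
\]
and Gronwall's inequality gives
\[
\max_{[0,T_n]}|x_n-x|\le\big(|x_{0,n}-x_0|+q_k(f_n-f)\big)\exp\int_0^Tl^j_f .
\]
Thus $T_n=T$ for large $n$, and $x_n\to x$ uniformly.

(ii) Let $f_n\to f$ in $(E,\sigma_{\Theta_p})$. By Proposition~\ref{prop:base}(ii), the convergence holds in $\hs_{\Theta_p}$. Fix $k$, and choose $i$ such that $\int_Jm^k_g\le\theta_i(|J|)$ for all $g\in E$ and $J\subset[-k,k]$. For $z\in\mathcal V_k$ put $W(t)=V_p(z;[-k,t])^p\le k^p$. Then $z=\Gamma\circ W$, where $\Gamma$ has modulus $s^{1/p}$. For $\lambda>0$ set
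\[
u(t)=\min_{|s|\le k}\big(W(s)+\lambda\theta_i(|t-s|)\big).
\]
The curve $\Gamma\circ u$ has modulus $(\lambda\theta_i)^{1/p}$. It therefore lies in a set of test curves for $\Theta_p$ that does not depend on $z$.

This curve equals $z$ outside $\{u<W\}$. Each $t<k$ in that set lies in an open interval $J$ on which $W$ increases by more than $\lambda\theta_i(|J|)$. Covers with overlap at most two give $\int_{\{u<W\}}m^k_g\le2k^p/\lambda$ for all $g\in E$. Consequently
\[
\limsup_{n\to\infty}\ \sup_{z\in\mathcal V_k}\al{(f_n-f)[z]}_{[-k,k]}\le8k^p/\lambda ,
\]
and this upper limit is $0$ because $\lambda$ is arbitrary. Finally,
\[
V_p\Big(\int_0^{\,\cdot}(f_n-f)[z];\,[-k,k]\Big)^p\le\al{(f_n-f)[z]}_{[-k,k]}^{\,p-1}\int_{-k}^k\big(m^k_{f_n}+m^k_f\big).
\]
The last integral is at most $2\theta_i(2k)$, so $q_k(f_n-f)\to0$.

(iii) Suppose that such a topology $\tau$ exists, and let $c_0$ be as in Example~\ref{ex:L2}. There is a $\tau$-neighbourhood $\mathcal O$ of $0$ such that $|x(1,f,0)|<c_0/2$ for all $f\in\mathcal O+\mathcal O$. For some $k$ and $\eta>0$, it contains every $g\in E_0$ with $\|g\|_k<\eta$, where the seminorm is that of $\Theta_1=\{js\}$. For $A,\lambda>0$ define
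\[
\xi(t)=\int_0^t\sin(\lambda s)\sin(\sin\lambda s)\,ds,\qquad g(t,x)=\sin(\lambda t)\,\sin\Big(\frac{\lambda(x_1-\xi(t))}A\Big)e_1 .
\]
Then $g\in E_0$, and an integration by parts gives $\|g\|_k\le2/\lambda+2k(k+1)/A$. Fix $A$ so large that $g\in\mathcal O$ for all large $\lambda$.

As $\lambda\to\infty$, the fields $\cos(\lambda t)e_1\in E_0$ tend to $0$ in $\sigma_{\Theta_1}$, and hence in $\tau$. So $A\cos(\lambda t)e_1\in\mathcal O$ for large $\lambda$. But the solution of $\dot x=g(t,x)+A\cos(\lambda t)e_1$ with $x(0)=0$ is
\[
x(t)=\Big(\xi(t)+\frac A\lambda\sin\lambda t\Big)e_1 ,
\]
and $x(1)\to c_0e_1$ as $\lambda\to\infty$. This is a contradiction.
\end{proof}

\end{document}
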